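\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ddc}{dd^c}
\newcommand{\K}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kt}{\widetilde{\mathcal K}}
\newcommand{\Pt}{\widetilde{\mathcal P}}
\newcommand{\HBC}{H^{1,1}_{\mathrm{BC}}(X,\R)}
\newcommand{\Ht}{\widetilde H^{1,1}_{\mathrm{BC}}(X,\R)}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}

\title{A short proof of the Demailly--P\u{a}un theorem\\ on compact K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

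\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vu's extension of the Demailly--P\u{a}un theorem to compact weakly K\"ahler spaces. The singularities are handled by a single Noetherian induction, whose step is to take a regularized maximum and add a large multiple of a sum of squares. The same induction shows, without any Monge--Amp\`ere equation, that the class of a smooth K\"ahler current is weakly K\"ahler.
\end{abstract}

\section{Introduction}

This note concerns the numerical description of the K\"ahler cone in the presence of singularities. On compact K\"ahler manifolds the description is due to Demailly--P\u{a}un \cite{DP04}. It is the analytic counterpart of the Nakai--Moishezon criterion, which is valid on all proper schemes \cite{Kle66}. Collins--Tosatti \cite{CT16} extended it to compact subvarieties of a K\"ahler manifold, for classes coming from that manifold, and Das--Hacon--P\u{a}un \cite{DHP24} extended it to normal compact K\"ahler spaces. The general case was settled by Vu \cite{Vu26}. Our purpose is to give a simpler proof of Vu's theorem. We first fix the notation needed to state it; details are in Section~\ref{sec:prelim}.

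Let $X$ be a compact complex space, always assumed reduced. The extended Bott--Chern group $\Ht$ is the space of closed smooth real $(1,1)$-forms modulo $\ddc C^\infty(X,\R)$. The classes of forms with smooth local potentials make up the Bott--Chern group $\HBC$. Let $\Kt\subset\Ht$ be the set of classes of weakly K\"ahler forms, and $\K\subset\HBC$ the set of classes of K\"ahler forms. Let $\Pt$ be the set of $\alpha\in\Ht$ such that
\[
 \int_V\alpha^{\dim V}>0
\]
for all irreducible analytic sets $V\subset X$ with $\dim V>0$, and put $\Pc:=\Pt\cap\HBC$.

\begin{theorem}[{\cite[Theorem~1.1]{Vu26}}]\label{thm:main}
If the compact complex space $X$ is weakly K\"ahler, then $\Kt$ is one of the connected components of $\Pt$. If $X$ is K\"ahler, then in addition $\K$ is one of the connected components of $\Pc$.
\end{theorem}

Here $X$ may be non-normal, reducible and of mixed dimension. We deduce Theorem~\ref{thm:main} from the following criterion. Its proof is elementary, and its hypothesis involves positivity on manifolds only.

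\begin{theorem}\label{thm:criterion}
Let $\theta$ be a smooth real $(1,1)$-form on a compact complex space $X$. Assume that for every irreducible analytic set $V\subset X$ of positive dimension and every analytic set $Z_0$ with $\Sing(V)\subset Z_0\subsetneq V$, there are an analytic set $Z$ with $Z_0\subset Z\subsetneq V$ and a smooth function $u$ on $V\setminus Z$ such that
\begin{equation}\label{eq:hyp}
 \theta+\ddc u>0\ \text{ on }V\setminus Z,
 \qquad u(x)\to-\infty\ \text{ as }x\to Z.
\end{equation}
Then $\theta+\ddc\varphi$ is Hermitian for some $\varphi\in C^\infty(X,\R)$. If $\theta$ has local potentials, then $\varphi$ can be chosen so that $\theta+\ddc\varphi$ is K\"ahler.
\end{theorem}

The proof in \cite{Vu26} follows \cite{DP04,Pau98} and consists of two nested inductions. The outer one, on the dimension, makes the class weakly K\"ahler on an analytic subset $A$. The inner one, on the strata of $A$, extends this property to a neighborhood of $A$ \cite[Lemma~3.4]{Vu26}. This is the longest step. It must improve the form along one stratum without spoiling it on the rest of $A$, and does so by estimating cut-offs of the functions $\epsilon^3\log(1+\epsilon^{-4}|z'|^2)$ from \cite{Dem90}.

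We do not need such an extension theorem. We run one induction, on the statement that the class has a representative which is positive \emph{in $X$} at the points of $A$. As nothing is required away from $A$, we are free to add an arbitrarily large multiple of $\rho=\sum\chi_j|f_j|^2$, where the $f_j$ generate the ideal of $A$. At the points of $A$, singular or not, the Levi form of $\rho$ is semipositive with no error term. The negativity created elsewhere is removed by the maximum taken at the next step. So the stratification and its estimates disappear. So does the comparison of Hermitian forms in different embeddings \cite[Lemma~2.1]{Vu26}.

The individual devices are known. Gluing by a maximum is the method of \cite{Pau98,DP04}, and a function like $\rho$ appears in \cite[Lemma~2.1]{DP04}. Adding a large normal Hessian is the usual way to extend a K\"ahler potential from a submanifold \cite[Proposition~2.1]{CGZ13}. In a smooth ambient manifold, constructions on neighborhoods of subvarieties are familiar from the study of the $J$-equation and its relatives; see \cite{Che21,DaP21} and especially \cite[Lemma~6.2]{FLZZ26}. Our contribution is to arrange these devices so that they apply directly on a singular space.

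The functions $u$ in \eqref{eq:hyp} come, as in \cite{Vu26}, from the theorem of Demailly--P\u{a}un on nef classes of positive volume on a manifold. We include its short proof, due to Chiose \cite{Chi16} and Popovici \cite{Pop16}. Thus, apart from basic facts on complex spaces, we rely only on the four general results quoted in Theorems~\ref{thm:hironaka} and~\ref{thm:tools}.

The criterion also gives directly the equalities of cones in \cite[Corollary~1.2]{Vu26}, which are derived there from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:current}
Let $\theta$ be a smooth K\"ahler current on a compact complex space $X$, that is, a closed smooth real $(1,1)$-form with $\theta\ge\omega$ on $\Reg(X)$ for some Hermitian form $\omega$ on $X$. Then $\{\theta\}\in\Kt$. If $\theta$ has local potentials, then $\{\theta\}\in\K$.
\end{corollary}

Section~\ref{sec:prelim} contains the definitions and the quoted results, and Section~\ref{sec:cones} the proofs. The theorem of \cite{Vu26} on non--K\"ahler loci is independent of Theorem~\ref{thm:main} and is not discussed here.

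\section{Preliminaries}\label{sec:prelim}

We write $\ddc=i\partial\bar\partial$, and take the following facts from \cite[\S1]{Dem85}. A smooth form on $X$ is a form on $\Reg(X)$ which, near each point of $X$, is the restriction of a smooth ambient form under a local embedding into $\C^N$. We call the ambient form an \emph{extension}. Extensions exist in every local embedding. The pull-back of a smooth form by a holomorphic map $M\to X$ from a manifold can be computed with any extension, even if the image lies in $\Sing(X)$, and it commutes with $d$ and $\ddc$. In particular, forms can be restricted to locally closed submanifolds of $X$.

Smooth forms carry the $C^\infty$ topology, which in any local embedding is the quotient of the ambient one. The groups $\HBC$ and $\Ht$ carry the quotient topologies. Pull-backs and the inclusion $\HBC\to\Ht$ are continuous.

A real $(1,1)$-form \emph{has local potentials} if it is locally $\ddc$ of a smooth function. Extending that function, we get a closed extension of the form in every local embedding.

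Two extensions of one form may differ on the Zariski tangent space at a singular point; see \cite{DV26}. Positivity is therefore defined as follows.

\begin{definition}
A smooth real $(1,1)$-form $\gamma$ is \emph{Hermitian at} $x\in X$ if, in some local embedding at $x$, it has an extension which is positive definite at $x$. It is \emph{K\"ahler at} $x$ if such an extension can be chosen closed. We call $\gamma$ \emph{Hermitian}, or \emph{K\"ahler}, if it is so at every point, and \emph{weakly K\"ahler} if it is Hermitian and closed. A space is (weakly) K\"ahler if it carries such a form.
\end{definition}

The global notions are those of \cite{Vu26}. Note that the points at which $\gamma$ is Hermitian form an open subset of $X$, and so do the points at which it is K\"ahler.

\begin{lemma}\label{lem:open}
If $X$ is compact, then $\Kt$ is an open convex cone contained in $\Pt$.
\end{lemma}

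\begin{proof}
If $\omega_1,\omega_2$ have positive extensions $\omega_1',\omega_2'$ in local embeddings $\iota_1,\iota_2$, then $\mathrm{pr}_1^*\omega_1'+\mathrm{pr}_2^*\omega_2'$ is a positive extension of $\omega_1+\omega_2$ in the embedding $(\iota_1,\iota_2)$. This gives convexity. Given a weakly K\"ahler form $\omega$, cover $X$ by finitely many compact sets, each lying in a chart where $\omega$ has a positive extension. Positivity on such a compact set is an open condition on ambient forms, and quotient maps of topological vector spaces are open. Hence $\Kt$ is open. Finally, $\omega$ is positive on $\Reg(V)$ for every irreducible $V$, so $\{\omega\}\in\Pt$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $h,q$ be continuous Hermitian forms on a complex vector bundle over a compact space, for instance over a point. If $q\ge0$ and $h$ is positive definite on $\ker q$ in each fiber, then $h+tq>0$ for all large $t$.
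\end{lemma}

\begin{proof}
On the compact set of unit vectors where $h\le0$, the function $q$ has a positive lower bound and $h$ is bounded.
\end{proof}

We end this section with the results that we quote.

\begin{theorem}[Hironaka \cite{Hir64}; see \cite{BM97} for analytic spaces]\label{thm:hironaka}
Let $V$ be an irreducible compact complex space and $Z_0$ an analytic set with $\Sing(V)\subset Z_0\subsetneq V$. There is a surjective projective morphism $\pi\colon M\to V$ from a compact connected manifold, biholomorphic over $V\setminus Z_0$, such that $\pi^{-1}(Z_0)$ is a hypersurface or is empty.
\end{theorem}

\begin{theorem}\label{thm:tools}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge1$, and $\beta$ a closed smooth real $(1,1)$-form on $M$.

\textup{(i) (Yau \cite{Yau78})} If $\{\beta\}$ is a K\"ahler class, then every smooth positive volume form of mass $\int_M\beta^n$ equals $\tau^n$ for some K\"ahler form $\tau=\beta+\ddc f$.

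\textup{(ii) (Lamari \cite[Lemme~3.3]{Lam99}, a form of the Hahn--Banach theorem)} If $\int_M\beta\wedge G\ge0$ for all smooth strictly positive $(n-1,n-1)$-forms $G$ with $\ddc G=0$, then $\beta+\ddc\psi\ge0$ for some real distribution $\psi$.

\textup{(iii) (Demailly \cite{Dem92}; see also \cite[Theorem~3.2]{DP04})} If $\beta+\ddc\psi\ge2\delta\omega$ for a real distribution $\psi$ and some $\delta>0$, then there are an analytic set $E\subsetneq M$ and a smooth function $\psi'$ on $M\setminus E$, tending to $-\infty$ along $E$, with $\beta+\ddc\psi'\ge\delta\omega$ on $M\setminus E$.
\end{theorem}

\section{K\"ahler cones}\label{sec:cones}

We begin with two known facts about manifolds. A class on a compact K\"ahler manifold is \emph{nef} if it lies in the closure of the K\"ahler cone. The proof of the next theorem is Popovici's form \cite{Pop16} of Chiose's argument \cite{Chi16}; see also \cite[Theorem~2.3]{Tos16}.

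\begin{theorem}[Demailly--P\u{a}un]\label{thm:big}
Let $M,\omega,\beta$ be as in Theorem~\ref{thm:tools}, with $\{\beta\}$ nef and $\int_M\beta^n>0$. Then there are $\delta>0$, an analytic set $E\subsetneq M$ and a smooth function $\psi$ on $M\setminus E$, tending to $-\infty$ along $E$, such that $\beta+\ddc\psi\ge\delta\omega$ on $M\setminus E$.
\end{theorem}

\begin{proof}
Let $G$ be as in Theorem~\ref{thm:tools}(ii), scaled so that $\mu:=\omega\wedge G$ has mass $1$. For $\epsilon>0$, Yau's theorem gives a K\"ahler form $\tau=\beta+\epsilon\omega+\ddc f$ with $\tau^n=c\mu$, where $c=\int_M(\beta+\epsilon\omega)^n$. If $\lambda$ is the smallest eigenvalue of $\tau$ with respect to $\omega$, then
\[
 \tau\wedge G\ge\lambda\mu,
 \qquad
 n\,\tau^{n-1}\wedge\omega\ge\lambda^{-1}\tau^n=c\lambda^{-1}\mu .
\]
By the Cauchy--Schwarz inequality,
\[
 \Big(\int_M\tau\wedge G\Big)\Big(n\int_M\tau^{n-1}\wedge\omega\Big)
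 \ge c\int_M\lambda\,\mu\int_M\lambda^{-1}\mu\ge c.
\]
By Stokes' theorem we may replace $\tau$ by $\beta+\epsilon\omega$ on the left. Letting $\epsilon\to0$, we get
\[
 b\int_M\beta\wedge G\ge\int_M\beta^n>0,
 \qquad\text{where } b:=n\int_M\beta^{n-1}\wedge\omega\ge0.
\]
So $b>0$, and with $2\delta:=b^{-1}\int_M\beta^n$ we have $\int_M(\beta-2\delta\omega)\wedge G\ge0$ for every $G$. Now apply Theorem~\ref{thm:tools}(ii) to $\beta-2\delta\omega$, and then Theorem~\ref{thm:tools}(iii).
\end{proof}

The second fact is standard, and we recall the usual argument (compare \cite[Lemma~3.3]{Vu26}).

\begin{lemma}\label{lem:resolution}
If $V$ carries a weakly K\"ahler form $\omega$, then the manifold $M$ of Theorem~\ref{thm:hironaka} is K\"ahler.
\end{lemma}

\begin{proof}
As $\pi$ is projective, there are a line bundle $L$ on $M$ and a finite open cover $(U_j)$ of $V$ such that $\pi^{-1}(U_j)$ embeds over $U_j$ in $U_j\times\mathbb P^{N_j}$, with $L=\mathcal O(1)$. Let $h_j$ be the induced Fubini--Study metrics, and $(\chi_j)$ a partition of unity subordinate to $(U_j)$. The curvature form $\eta$ of the metric $\prod_j h_j^{\chi_j\circ\pi}$ is positive on $\ker d\pi$, because $d(\chi_j\circ\pi)$ and $\ddc(\chi_j\circ\pi)$ vanish there. The form $\pi^*\omega$ is closed and semipositive, with kernel $\ker d\pi$. By Lemma~\ref{lem:linear}, $\eta+t\pi^*\omega$ is K\"ahler for large $t$.
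\end{proof}

We now turn to singular spaces. The next lemma is all that we need in place of an extension theorem.

\begin{lemma}\label{lem:squares}
Let $A$ be an analytic subset of a compact complex space $X$, and $\gamma$ a smooth real $(1,1)$-form on $X$. Assume that each $x\in A$ satisfies one of the following conditions:

\textup{(a)} $\gamma$ is Hermitian at $x$;

\textup{(b)} $x\in\Reg(A)$, and $\gamma|_{\Reg(A)}$ is positive definite at $x$.

\noindent Then there is $\psi\in C^\infty(X,\R)$ such that $\gamma+\ddc\psi$ is Hermitian at every point of $A$. If $\gamma$ has local potentials, the same statement holds with ``K\"ahler'' in place of ``Hermitian'' throughout.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets $U_j$ on which the ideal sheaf of $A$ is generated by the components of a holomorphic map $f_j\colon U_j\to\C^{m_j}$. Take a partition of unity $(\chi_j)$ subordinate to this cover, and put
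\[
 \rho:=\sum_j\chi_j|f_j|^2\in C^\infty(X,\R).
\]
Let $x\in A$, and consider \emph{any} local embedding of $X$ at $x$ into $\C^N$. Let $g$ be a tuple of generators of the ideal of $X$ in $\C^N$ at $x$. For the indices $j$ with $x\in U_j$, extend $\chi_j$ smoothly and $f_j$ holomorphically to a neighborhood of $x$ in $\C^N$. Summing over these indices, we get an extension
\[
 \rho':=|g|^2+\sum_j\chi_j|f_j|^2
\]
of $\rho$. Since $|f_j|^2$ vanishes to second order at $x$, the Levi form of $\rho'$ at $x$ is
\begin{equation}\label{eq:levi}
 q(\xi)=|dg_x(\xi)|^2+\sum_j\chi_j(x)\,|(df_j)_x(\xi)|^2\ \ge\ 0,
 \qquad \xi\in\C^N.
\end{equation}
For each $j$, the components of $g$ and $f_j$ generate the ideal of $A$ in $\C^N$ at $x$. Hence $\ker q=T_xA$ if $x\in\Reg(A)$.

For $t\ge0$, let $A_t$ be the set of points of $A$ at which $\gamma+t\,\ddc\rho$ is Hermitian. It is open in $A$. The sets $A_t$ increase with $t$: if $\gamma+t\,\ddc\rho$ has an extension which is positive definite at $x\in A$, then by \eqref{eq:levi}, applied in the same embedding, it stays so after adding $s\,\ddc\rho'$ with $s\ge0$. They also cover $A$. Indeed, in case (a) we have $x\in A_0$. In case (b), any extension $\gamma'$ of $\gamma$ is positive definite on $T_xA=\ker q$, so $\gamma'+t\,\ddc\rho'$ is positive definite at $x$ for large $t$, by Lemma~\ref{lem:linear}. Since $A$ is compact, $A=A_t$ for some $t$, and we take $\psi:=t\rho$.

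If $\gamma$ has local potentials, we can choose $\gamma'$ closed. Adding a multiple of $\ddc\rho'$ keeps an extension closed, so the same argument proves the K\"ahler version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $\theta$ has local potentials, read ``K\"ahler'' for ``Hermitian'' everywhere in this proof. We show that every analytic set $A\subset X$ has the following property, which for $A=X$ is the theorem:
\[
 \text{for some }\varphi\in C^\infty(X,\R),\text{ the form }\theta+\ddc\varphi\text{ is Hermitian at every point of }A.
 \tag{$*$}
\]
The empty set satisfies $(*)$, and decreasing sequences of analytic subsets of $X$ are stationary. So we may assume that $A\ne\varnothing$ and that $(*)$ holds for all proper analytic subsets of $A$.

Let $V$ be an irreducible component of $A$. Take $Z$ and $u$ as in \eqref{eq:hyp} for $Z_0:=V\cap\Sing(A)$; if $V$ is a point, take $Z:=\varnothing$ and $u:=0$. Then $S:=V\setminus Z$ is a nonempty open subset of $\Reg(A)$. Its complement $B:=A\setminus S$ is the union of $Z$ and the other components of $A$, so it is a proper analytic subset of $A$. Let $v$ be a function given by $(*)$ for $B$. Replacing $\theta$ by $\theta+\ddc v$ and $u$ by $u-v$, we may assume that $\theta$ is Hermitian at every point of an open set $U\supset B$ of $X$. The set $S\setminus U=A\setminus U$ is compact, so after adding a constant we have $u>1$ on it.

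Let $\kappa\colon\R\to\R$ be smooth and convex, with $\kappa(t)=0$ for $t\le-1$ and $\kappa(t)=t$ for $t\ge1$. Then $0\le\kappa'\le1$. On the manifold $S$, the function $w:=\kappa(u)$ satisfies
\begin{equation}\label{eq:max}
 \theta+\ddc w\ \ge\ \big(1-\kappa'(u)\big)\,\theta+\kappa'(u)\,(\theta+\ddc u)\ >\ 0,
\end{equation}
because $\theta>0$ on $S\cap U$ and $\kappa'(u)=1$ on $S\setminus U$.

Since $u\to-\infty$ along $Z$, the support of $w$ is a compact subset of $S$. Moreover, $S$ is a closed submanifold of $X\setminus B$. Using local embeddings and a partition of unity, we can thus extend $w$ to a smooth function on $X$ which vanishes near $B$. The form $\gamma:=\theta+\ddc w$ satisfies condition (a) of Lemma~\ref{lem:squares} on $B$, and condition (b) on $S$ by \eqref{eq:max}. That lemma gives $(*)$ for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\{\theta\}\in\overline{\Kt}\cap\Pt$. We check that $\theta$ satisfies the hypothesis of Theorem~\ref{thm:criterion}. Given $V$ and $Z_0$, take $\pi\colon M\to V\subset X$ as in Theorem~\ref{thm:hironaka}, and put $n:=\dim V$ and $D:=\pi^{-1}(Z_0)$. By Lemma~\ref{lem:resolution}, $M$ has a K\"ahler form $\omega_M$. The continuous map $\pi^*\colon\Ht\to H^{1,1}(M,\R)$ sends $\Kt$ to classes of semipositive forms, which are nef. Hence $\pi^*\alpha$ is nef. Also $\int_M(\pi^*\theta)^n=\int_V\alpha^n>0$. Theorem~\ref{thm:big} gives $\delta$, $E$ and $\psi$ with
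\[
 \pi^*\theta+\ddc\psi\ge\delta\omega_M\quad\text{on }M\setminus E.
\]

Let $s$ be the canonical section of $\mathcal O(D)$, and fix a smooth metric on this bundle. Outside $D$, the form $\ddc\log|s|^2$ agrees with a smooth form on $M$. So for small $\epsilon>0$, the function $\psi':=\psi+\epsilon\log|s|^2$ satisfies $\pi^*\theta+\ddc\psi'>0$ outside $D\cup E$, and it tends to $-\infty$ along $D\cup E$. The set $Z:=\pi(D\cup E)$ contains $Z_0$ and is analytic by Remmert's theorem, and $\pi$ maps $M\setminus(D\cup E)$ biholomorphically onto $V\setminus Z$. Thus $Z\ne V$, and $u:=\psi'\circ\pi^{-1}$ satisfies \eqref{eq:hyp}.

By Theorem~\ref{thm:criterion}, $\alpha\in\Kt$, and $\alpha\in\K$ if $\alpha\in\HBC$. Since $\K\subset\Kt\subset\Pt$, this shows that
\[
 \Kt=\overline{\Kt}\cap\Pt,
 \qquad
 \K=\Kt\cap\HBC.
\]
By the first equality and Lemma~\ref{lem:open}, $\Kt$ is open and closed in $\Pt$. By the second, $\K$ is then open and closed in $\Pc$. Both sets are convex, hence connected. The set $\Kt$ is nonempty, and so is $\K$ when $X$ is K\"ahler. The theorem follows.
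\end{proof}

It remains to prove the corollary, which plays no role above.

\begin{proof}[Proof of Corollary~\ref{cor:current}]
Let $V$ and $Z_0$ be as in Theorem~\ref{thm:criterion}. We first show that $\theta\ge\omega$ on $\Reg(V)$, by the argument of \cite[Section~3]{Vu26}. Let $\pi\colon M\to X$ be a resolution of an irreducible component of $X$ containing $V$. The form $\pi^*(\theta-\omega)$ is semipositive on a dense subset of $M$, hence on $M$. Some irreducible component $F$ of $\pi^{-1}(V)$ maps onto $V$, and $F\to V$ is a submersion of manifolds on a dense open subset of $F$. So $\theta\ge\omega$ on a dense subset of $\Reg(V)$, and on all of $\Reg(V)$ by continuity.

By \cite[Lemma~5]{Dem90}, there is a quasi-plurisubharmonic function $v$ on $V$ which is smooth outside $Z_0$ and tends to $-\infty$ along $Z_0$. As $V$ is compact, $\ddc v\ge-C\omega$ on $V\setminus Z_0$ for some $C>0$. Then \eqref{eq:hyp} holds with $Z:=Z_0$ and $u:=v/(2C)$, and Theorem~\ref{thm:criterion} applies.
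\end{proof}

\begin{thebibliography}{FLZZ26}
\small

\bibitem[BM97]{BM97} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997), 207--302.

\bibitem[Che21]{Che21} G. Chen, The $J$-equation and the supercritical deformed Hermitian--Yang--Mills equation, \emph{Invent. Math.} 225 (2021), 529--602.

\bibitem[Chi16]{Chi16} I. Chiose, The K\"ahler rank of compact complex manifolds, \emph{J. Geom. Anal.} 26 (2016), 603--615.

\bibitem[CGZ13]{CGZ13} D. Coman, V. Guedj and A. Zeriahi, Extension of plurisubharmonic functions with growth control, \emph{J. Reine Angew. Math.} 676 (2013), 33--49.

\bibitem[CT16]{CT16} T. Collins and V. Tosatti, A singular Demailly--P\u{a}un theorem, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 91--95.

\bibitem[DaP21]{DaP21} V. Datar and V. Pingali, A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds, \emph{Geom. Funct. Anal.} 31 (2021), 767--814.

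\bibitem[Dem85]{Dem85} J.-P. Demailly, Mesures de Monge--Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines, \emph{M\'em. Soc. Math. France} 19 (1985).

\bibitem[Dem90]{Dem90} J.-P. Demailly, Cohomology of $q$-convex spaces in top degrees, \emph{Math. Z.} 204 (1990), 283--295.

\bibitem[Dem92]{Dem92} J.-P. Demailly, Regularization of closed positive currents and intersection theory, \emph{J. Algebraic Geom.} 1 (1992), 361--409.

\bibitem[DHP24]{DHP24} O. Das, C. Hacon and M. P\u{a}un, On the $4$-dimensional minimal model program for K\"ahler varieties, \emph{Adv. Math.} 443 (2024), 109615.

\bibitem[DP04]{DP04} J.-P. Demailly and M. P\u{a}un, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, \emph{Ann. of Math.} 159 (2004), 1247--1274.

\bibitem[DV26]{DV26} D.-T. Do and D.-V. Vu, Positivity of smooth currents on singular spaces, arXiv:2609.04335.

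\bibitem[FLZZ26]{FLZZ26} J. Fu, X. Li, D. Zhang and Z. Zhang, Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds, arXiv:2609.40238.

\bibitem[Hir64]{Hir64} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, \emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem[Kle66]{Kle66} S. Kleiman, Toward a numerical theory of ampleness, \emph{Ann. of Math.} 84 (1966), 293--344.

\bibitem[Lam99]{Lam99} A. Lamari, Courants k\"ahl\'eriens et surfaces compactes, \emph{Ann. Inst. Fourier} 49 (1999), 263--285.

\bibitem[Pau98]{Pau98} M. P\u{a}un, Sur l'effectivit\'e num\'erique des images inverses de fibr\'es en droites, \emph{Math. Ann.} 310 (1998), 411--421.

\bibitem[Pop16]{Pop16} D. Popovici, Sufficient bigness criterion for differences of two nef classes, \emph{Math. Ann.} 364 (2016), 649--655.

\bibitem[Tos16]{Tos16} V. Tosatti, The Calabi--Yau theorem and K\"ahler currents, \emph{Adv. Theor. Math. Phys.} 20 (2016), 381--404.

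\bibitem[Vu26]{Vu26} D.-V. Vu, Big and nef cohomology classes on compact K\"ahler spaces, arXiv:2609.07489.

\bibitem[Yau78]{Yau78} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.} 31 (1978), 339--411.

\end{thebibliography}

\end{document}
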